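\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\bigO}{\mathrm{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}{\operatorname{card}}
\newcommand{\capa}{\operatorname{cap}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{defn}{Definition}

\title{The uniqueness problem for $p$-adic Fourier series}
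\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It has been known since 1973 that a nontrivial $p$-adic Fourier series can converge to zero everywhere on $\Zp$. We determine exactly how small its coefficients can be: their valuations can grow like $w(n)$ on the characters of order $p^n$ if and only if $\sum w(n)/n^2$ converges. We also find the optimal relation between the modulus of continuity of a function and the decay of its coefficients, extend both results to lacunary series, and characterize by a Wiener series the sets of characters in which every continuous function can be expanded.
\end{abstract}

\subjclass[2020]{11S80; 30G06; 43A70; 46S10}
\keywords{$p$-adic Fourier series; null series; quasi-analyticity; modulus of continuity; capacity; analytic boundary}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

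\subsection*{Null series}
Fix a prime $p$ and write $v$ for the valuation of $\Cp$, with $v(p)=1$. The locally constant characters $\Zp \to \Cp^\times$ are the functions $x \mapsto \gamma^x$, where $\gamma$ runs through the group $\Gamma$ of $p$-power roots of unity. If $\gamma$ has order $p^n$, we call $n = n(\gamma)$ its \emph{level}. A \emph{Fourier series} is a series $\sum_{\gamma \in \Gamma} z_\gamma \gamma^x$ whose coefficients $z_\gamma \in \Cp$ tend to $0$. It converges uniformly on $\Zp$. It is a \emph{null series} if its sum is $0$ although some coefficient is not.

Null series exist, as was discovered by Fresnel and de Mathan \cite{FdM73} and by Amice and Escassut \cite{AE74}. Fresnel and de Mathan went on to show that every continuous function is the sum of a Fourier series \cite{FdM74,FdM75,FdM78}. The coefficients produced by their method, in the form given in \S 1.3 of \cite{B25}, satisfy $v(z_\gamma) \geq c \log n(\gamma) - \bigO(1)$ for some $c>0$. In the other direction, if $v(z_\gamma) - n(\gamma) \to +\infty$, then $z_\gamma$ can be recovered from the sum $\phi$ as the limit of the averages $p^{-N} \sum_{0 \leq x < p^N} \phi(x) \gamma^{-x}$, on which Woodcock's theory \cite{W74} is based.

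Uniqueness of the coefficients therefore sets in somewhere between the rates $\log n$ and $n$. We know of no earlier result that says where, and the main purpose of this paper is to answer that question.

\begin{defn}
A \emph{weight} is a nondecreasing unbounded function $w : \NN \to \RR_{\geq 0}$. A Fourier series has \emph{decay $w$} if $v(z_\gamma) \geq w(n(\gamma)) - \bigO(1)$.
\end{defn}

\begin{thmA}
For a weight $w$, the following conditions are equivalent:
\begin{enumerate}
\item $\sum_{n \geq 1} w(n)/n^2 < +\infty$;
\item there is a null series of decay $w$;
\item every locally analytic function on $\Zp$ is the sum of a Fourier series of decay $w$;
\item some locally analytic function that is not locally constant is such a sum.
\end{enumerate}
\end{thmA}

For example, there are null series of decay $n/(\log n)^2$, and none of decay $n/\log n$. Condition (1) has the same shape as the condition in the Denjoy--Carleman theorem, and as the one in Sibilev's uniqueness theorem for complex Wolff--Denjoy series \cite{S96}.

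\subsection*{Smoothness and decay}
When expansions are not unique, one can ask how good the best expansion of a function is.

\begin{defn}
A \emph{modulus} is a weight $\omega$ such that $\omega(n+1) \leq \omega(n)+1$ for all large $n$. The space $C^\omega$ consists of the functions $\phi : \Zp \to \Cp$ for which there is a constant $C$ such that $v(\phi(x)-\phi(y)) \geq \omega(n) - C$ whenever $x \equiv y \bmod{p^n}$.
\end{defn}

The next result is a sharp $p$-adic counterpart of Bernstein's theorem on absolutely convergent Fourier series.

\begin{thmB}
Let $w$ be a weight and let $\omega$ be a modulus. Every element of $C^\omega$ is the sum of a Fourier series of decay $w$ if and only if $\sum w(n)/n^2 < +\infty$ and
\[ \omega(n) \geq n \sum_{k \geq n} \frac{w(k)}{k(k+1)} - \bigO(1). \]
\end{thmB}

Thus, for $0<\alpha<1$, the modulus that guarantees decay $n^\alpha$ is $n^\alpha/(1-\alpha)$, and the factor $1/(1-\alpha)$ cannot be lowered.

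\subsection*{Lacunary series}
We now allow only the characters whose level belongs to a set $S \subset \NN$. The density of $S$ is measured by
\[ E_S(n) = \prod_{k \in S,\ 1 \leq k \leq n} \left( 1+\frac{1}{k} \right). \]

\begin{thmC}
There is a null series of decay $w$ that involves only levels in $S$ if and only if
\[ \sum_{n \geq 1} \frac{w(n+1)-w(n)}{E_S(n)} < +\infty. \]
\end{thmC}

Theorems A and B are also proved in this generality (theorems \ref{unique} and \ref{exist}). If $S$ is the set of even integers, the condition becomes $\sum w(n)/n^{3/2} < +\infty$. If $S$ is the set of primes, there are null series of decay $\sqrt{\log n}$ but none of decay $\log n$. A similar interplay between gaps and weights occurs in Fuchs's weighted form of the M\"untz--Sz\'asz theorem \cite{F46}.

\subsection*{Arbitrary sets of characters}
Finally, we drop the decay condition and allow any set of characters. The Mahler coefficients of $\sum z_\gamma \gamma^x$ are the moments $\sum z_\gamma (\gamma-1)^i$, so this is a question about the points $\gamma-1$ of the disk $D = \{ x \in \Cp,\ v(x)>0\}$. We treat any subset $A \subset D$ that is \emph{locally finite}, meaning that it has finitely many points of valuation $\geq \mu$ for each $\mu>0$.

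\begin{defn}
Let $\kappa(x,y) = \min(v(x-y),1)$. The \emph{capacity} of a finite nonempty set $B \subset D$ is the inverse of the minimum of $\sum_{a,b \in B} m_a m_b \kappa(a,b)$ over all probability vectors $(m_a)_{a \in B}$. The empty set has capacity $0$.
\end{defn}

Let $A_n = \{ a \in A,\ p^{-n} < v(a) \leq p^{1-n} \}$, and let $c^0(I)$ be the space of families of elements of $\Cp$ that are indexed by $I$ and tend to $0$.

\begin{thmD}
For a locally finite set $A \subset D$, the following conditions are equivalent:
\begin{enumerate}
\item $\sum_{n \geq 1} p^{-n} \capa(A_n) = +\infty$;
\item $A$ is an analytic boundary: $\sup_A |f| = \sup_D |f|$ for every power series $f$ with bounded coefficients;
\item the map $T : c^0(A) \to c^0(\NN)$ given by $z \mapsto ( \sum_{a \in A} z_a a^i )_{i \geq 0}$ is surjective;
\item the map $T$ is not injective.
\end{enumerate}
\end{thmD}

In particular (corollary \ref{muntz}), every continuous function can be expanded in the characters whose level is in $S$ if and only if $\sum_{n \in S \setminus \{0\}} 1/n = +\infty$.

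The new part of theorem D is condition (1), which is modelled on Wiener's test in potential theory. The equivalence of the other three follows the pattern of Brown, Shields and Zeller's theorem over $\mathbf{C}$ \cite{BSZ60}. Closely related $p$-adic statements appear in Escassut's theory of T-filters and T-sequences \cite{E75,E95}, whose criteria require the existence of suitable integer multiplicities, and in Boussaf's work on identity sequences \cite{B10}. Sufficient conditions for (2) were given by Boussaf (well separated sequences, theorem 8 of \cite{B10}) and by Berger (iterated roots of Lubin--Tate-like series, theorem A of \cite{B25}). Both follow from (1), see \S\ref{examples}. We do not have an equally explicit criterion when an arbitrary set and an arbitrary weight are prescribed together.

Section \ref{polysec} contains the two estimates on polynomials from which theorems A, B and C are deduced in \S\ref{decaysec}. Section \ref{wienersec} is devoted to theorem D.

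\section{Polynomials on the roots of unity}
\label{polysec}

In this section, we compare the size of a polynomial on a circle with its size at the points $\gamma-1$ of that circle.

\subsection{Valuations and zeros}
\label{valsub}

We use the theory of Newton polygons, as in \cite{L62} or chapter 6 of \cite{R00}. Let $f = \sum_{i \geq 0} f_i X^i \neq 0$ have bounded coefficients, and for $\mu \geq 0$ put $V(f,\mu) = \inf_i (v(f_i)+i\mu)$. This quantity is additive in $f$, and $V(f,0) = \inf_{x \in D} v(f(x))$. As a function of $\mu$, it is continuous, concave and nondecreasing. Its slope drops at $\mu>0$ by the number of zeros of $f$ of valuation $\mu$. Zeros are always counted with multiplicity. If $v(x) \geq \mu > 0$, then
\begin{equation}
\label{jensen}
v(f(x)) = V(f,\mu) + \sum_{f(b)=0,\ v(b) \geq \mu} (v(x-b)-\mu).
\end{equation}
If $v(x)=\mu$, only the zeros of valuation exactly $\mu$ contribute to the sum.

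For $n \geq 1$, let $q_n = p^{n-1}(p-1)$ and $\mu_n = 1/q_n$. Note that $\mu_k - \mu_{k+1} = p^{-k}$, that $\mu_1 \leq 1$ and that $\sum_{k \geq 1} \mu_k \leq 2$. The set $H_n = \{ \gamma-1,\ n(\gamma)=n\}$ has $q_n$ elements, all of valuation $\mu_n$.

If $0 \leq k \leq n-1$, we say that two elements $a=\gamma-1$ and $b=\gamma'-1$ of $H_n$ are in the same \emph{$k$-class}, and write $a \sim_k b$, if $(\gamma/\gamma')^{p^k}=1$. This is equivalent to $v(a-b) > \mu_{k+1}$. There are $q_n/p^k$ such classes. For $a \neq b$ in $H_n$, we have
\begin{equation}
\label{dist}
v(a-b) = \mu_n + \sum_{1 \leq k \leq n-1,\ a \sim_k b} p^{-k}.
\end{equation}
If $a=b$, the right-hand side is equal to $\mu_1$.

\begin{lemm}
\label{pigeon}
Let $f \neq 0$ be a polynomial that has $\nu < q_n$ zeros of valuation $\mu_n$. There exists $a \in H_n$ such that $v(f(a)) \leq V(f,\mu_n) + (n-1) \nu/q_n$.
\end{lemm}

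\begin{proof}
For $a \in H_n$ and $0 \leq k \leq n-1$, let $U_k(a) = \{ x,\ v(x-a) > \mu_{k+1} \}$. These disks consist of points of valuation $\mu_n$. For a given $k$, they are pairwise disjoint or equal, and they correspond to the $k$-classes. There are $p-1$ disks $U_{n-1}$, and for $k \geq 1$ each $U_k$ contains $p$ disks $U_{k-1}$.

Starting from $k=n-1$, choose at each step a disk that contains as few zeros of $f$ as possible. This produces $a \in H_n$ such that $U_k(a)$ contains at most $\nu p^k/q_n$ zeros for every $k$. In particular $U_0(a)$ contains none. A zero $b$ of valuation $\mu_n$ therefore satisfies
\[ v(a-b)-\mu_n \leq \sum_{1 \leq k \leq n-1,\ b \in U_k(a)} (\mu_k - \mu_{k+1}). \]
The sum of these quantities over $b$ is at most $\sum_{k=1}^{n-1} p^{-k} \cdot \nu p^k/q_n$, and we conclude by \eqref{jensen}.
\end{proof}

\subsection{Evenly spread zeros}
\label{spreadsub}

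Lemma \ref{pigeon} is close to optimal when the zeros are spread evenly among the classes. The idea of prescribing such zeros, with a density that depends on the level, is due to Fresnel and de Mathan. The estimate below is a variant of the one in \S 1.3 of \cite{B25}.

\begin{defi}
\label{defspread}
A subset $B \subset H_n$ with $\nu$ elements is \emph{evenly spread} if, for $1 \leq k \leq n-1$, every $k$-class contains either $\lfloor \nu p^k/q_n \rfloor$ or $\lceil \nu p^k/q_n \rceil$ elements of $B$.
\end{defi}

Such sets exist for every $0 \leq \nu \leq q_n$. Indeed, fix $\zeta \in \Gamma$ of level $n$ and take the $\zeta^j-1$, where $j$ runs through the first $\nu$ positive integers prime to $p$. The $k$-class of $\zeta^j-1$ corresponds to the residue of $j$ modulo $p^{n-k}$.

\begin{prop}
\label{build}
Let $(\lambda_n)_{n \geq 1}$ be a finitely supported sequence in $[0,1]$, and let $s_n = \sum_{k<n} \lambda_k$. There are subsets $B_n \subset H_n$, with $B_n = H_n$ if $\lambda_n=1$ and $B_n = \emptyset$ if $\lambda_n=0$, such that the polynomial $P = \prod_{n \geq 1} \prod_{b \in B_n} (1-X/b)$ satisfies, for all $n \geq 1$:
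\begin{enumerate}
\item $-s_n - 2 \leq V(P,\mu_n) \leq -s_n+1$;
\item $v(P(a)) \geq n \lambda_n - s_n - 4$ for all $a \in H_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B_n$ be evenly spread, with $\nu_n = \lceil \lambda_n q_n \rceil$ elements. We have $V(P,\mu_n) = - \sum_{k<n} \nu_k(\mu_k-\mu_n)$, and
\[ \lambda_k - p^{k-n} \leq \nu_k (\mu_k-\mu_n) \leq \lambda_k + \mu_k. \]
This gives (1). If $a \in H_n$, its $k$-class contains at least $\lambda_n p^k-1$ elements of $B_n$. By \eqref{jensen} and \eqref{dist},
\[ v(P(a)) - V(P,\mu_n) \geq \sum_{k=1}^{n-1} p^{-k} (\lambda_n p^k - 1) \geq (n-1) \lambda_n - 1 \geq n \lambda_n-2. \]
Together with (1), this gives (2).
\end{proof}

\subsection{A minimum principle}
\label{minsub}

The next result goes in the opposite direction: no polynomial does essentially better than those of proposition \ref{build}.

\begin{prop}
\label{minimum}
Let $(\delta_n)_{n \geq 1}$ be a sequence in $[0,1)$ such that $\sum \delta_n = +\infty$, and let $s_n = \sum_{k<n} \delta_k$. For every polynomial $f \neq 0$, there exist an $m$ with $\delta_m>0$ and a point $a \in H_m$ such that
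\[ V(f,\mu_n) + s_n \geq v(f(a)) + s_m - m \delta_m - 1 \quad \text{for all } n \geq 1. \]
\end{prop}

\begin{proof}
For $\mu>0$, let $h(\mu) = \sum_{k \geq 1} \delta_k \max(0,1-\mu/\mu_k)$. We have $s_n - 1 \leq h(\mu_n) \leq s_n$, and $h(\mu) \to +\infty$ as $\mu \to 0$. The function $h$ is piecewise affine. Its breaks are the $\mu_k$ with $\delta_k>0$, and its slope rises by $\delta_k q_k$ at $\mu_k$.

Consider $\Phi(\mu) = V(f,\mu)+h(\mu)$. It is concave between two consecutive breaks of $h$, it is nondecreasing beyond the largest break, and it tends to $+\infty$ as $\mu \to 0$. It therefore attains its minimum at some $\mu_m$ with $\delta_m>0$.

The slope of $\Phi$ cannot drop at a minimum. Hence $f$ has at most $\delta_m q_m < q_m$ zeros of valuation $\mu_m$. Lemma \ref{pigeon} provides $a \in H_m$ with $v(f(a)) \leq V(f,\mu_m) + m \delta_m$. For all $n$, we get
\[ V(f,\mu_n)+s_n \geq \Phi(\mu_n) \geq \Phi(\mu_m) \geq v(f(a)) - m\delta_m + s_m - 1. \qedhere \]
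\end{proof}

\section{Fourier series with prescribed decay}
\label{decaysec}

We now prove theorems A, B and C. Throughout this section, $w$ is a weight and $S$ is a subset of $\NN$. We write $E(n)$ for $E_S(n)$, so that $E(0)=1$ and $E(n) \leq n+1$, and we put
\[ \Sigma = \sum_{n \geq 1} \frac{w(n+1)-w(n)}{E(n)} \in [0,+\infty]. \]
Let $\Gamma_S$ be the set of $\gamma \in \Gamma$ whose level is in $S$. An \emph{$(S,w)$-series} is a Fourier series of decay $w$ whose coefficients vanish outside $\Gamma_S$.

\subsection{Mahler coefficients and duality}
\label{dualsub}

Write a continuous function as $\phi(x) = \sum_{i \geq 0} c_i \binom{x}{i}$, so that $c_i = (\Delta^i \phi)(0)$ with $\Delta \phi(x) = \phi(x+1)-\phi(x)$. For a polynomial $f = \sum f_i X^i$, let $\langle \phi,f \rangle = \sum c_i f_i$. If $\phi = \sum z_\gamma \gamma^x$, then
\begin{equation}
\label{pairing}
\langle \phi,f \rangle = \sum_{\gamma \in \Gamma} z_\gamma f(\gamma-1).
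\end{equation}
We set
\[ V_w(f) = \inf_{\gamma \in \Gamma_S} \big( v(f(\gamma-1)) + w(n(\gamma)) \big). \]

We need the following form of the Hahn--Banach theorem (theorem 3.16 of \cite{vR78}). Let $Y$ be a $\Cp$-Banach space of countable type and let $\eps>0$. Every continuous linear form on a subspace of $Y$ extends to $Y$, with its norm multiplied by at most $1+\eps$.

\begin{lemm}
\label{duality}
A continuous function $\phi$ is the sum of an $(S,w)$-series if and only if there is a constant $C$ such that $v(\langle \phi,f \rangle) \geq V_w(f)-C$ for all polynomials $f$.
\end{lemm}

\begin{proof}
The condition is necessary by \eqref{pairing}. For the converse, let $Y$ be the Banach space of families $(y_\gamma)_{\gamma \in \Gamma_S}$ such that $v(y_\gamma)+w(n(\gamma)) \to +\infty$. It is of countable type, and its continuous linear forms are the maps $y \mapsto \sum z_\gamma y_\gamma$ with $v(z_\gamma) \geq w(n(\gamma)) - \bigO(1)$.

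Since $w$ tends to $+\infty$, a polynomial $f$ defines an element $(f(\gamma-1))_\gamma$ of $Y$, whose valuation is $V_w(f)$. By assumption, $\langle \phi, \cdot \rangle$ induces a continuous form on the subspace obtained in this way. Extend it to $Y$. This gives an $(S,w)$-series whose sum has the same Mahler coefficients as $\phi$.
\end{proof}

Let $\ell(i) = \lfloor \log_p i \rfloor$ for $i \geq 1$, and let $\ell(0)=0$. Descriptions of the following kind are classical (see \cite{Ba73}); we include the proof.

\begin{lemm}
\label{mahler}
If $\omega$ is a modulus, then $\phi \in C^\omega$ if and only if $v(c_i) \geq \omega(\ell(i)) - \bigO(1)$.
\end{lemm}

\begin{proof}
After changing finitely many values of $\omega$, we can assume that $\omega(n+1) \leq \omega(n)+1$ for all $n$.

Take $\phi \in C^\omega$. Let $\phi_n$ be the $p^n$-periodic function that agrees with $\phi$ on $\{0,\hdots,p^n-1\}$, and let $\psi_n = \phi_{n+1}-\phi_n$. Then $\phi = \phi(0) + \sum_{n \geq 0} \psi_n$ and $v(\psi_n) \geq \omega(n)-C$. The operator $\Delta^{p^{n+1}}$ is divisible by $p$ on $p^{n+1}$-periodic functions, so $v(\Delta^i \psi_n) \geq \omega(n) + \lfloor i/p^{n+1} \rfloor - C$. If $n<\ell(i)$, then $\lfloor i/p^{n+1} \rfloor \geq \ell(i)-n$. Hence $v(c_i) \geq \omega(\ell(i))-C$ for $i \geq 1$.

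Conversely, $\binom{x+p^n u}{i} - \binom{x}{i} = \sum_{j=1}^i \binom{p^n u}{j}\binom{x}{i-j}$ has valuation at least $\max(0,n-\ell(i))$ for $x,u \in \Zp$, and $\omega(\ell(i)) + \max(0,n-\ell(i)) \geq \omega(n)$.
\end{proof}

\begin{prop}
\label{criterion}
Let $\omega$ be a modulus. Every element of $C^\omega$ is the sum of an $(S,w)$-series if and only if there is a constant $C$ such that
\[ V(f,\mu_n) + \omega(n) \geq V_w(f) - C \]
for all polynomials $f$ and all $n \geq 1$.
\end{prop}

\begin{proof}
By lemma \ref{mahler}, $C^\omega$ is a Banach space for the valuation $\inf_i (v(c_i)-\omega(\ell(i)))$. The linear form $\langle \cdot,f \rangle$ on $C^\omega$ has valuation $V^\omega(f) = \inf_i (v(f_i)+\omega(\ell(i)))$. By lemma \ref{duality} and the Banach--Steinhaus theorem, all the elements of $C^\omega$ are sums of $(S,w)$-series if and only if $V^\omega(f) \geq V_w(f) - \bigO(1)$, uniformly in $f$.

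It remains to check that $V^\omega(f) = \inf_{n \geq 1} (V(f,\mu_n)+\omega(n)) + \bigO(1)$. This amounts to
\[ \inf_{n \geq 1} (i \mu_n + \omega(n)) = \omega(\ell(i)) + \bigO(1). \]
For the upper bound, take $n=\ell(i)+1$, so that $i \mu_n \leq 2$. The lower bound is clear for $n \geq \ell(i)$. For $n<\ell(i)$, we have $i \mu_n \geq p^{\ell(i)-n} \geq \ell(i)-n \geq \omega(\ell(i)) - \omega(n) - \bigO(1)$.
\end{proof}

\subsection{Uniqueness}
\label{uniqsub}

We first treat the case where $\Sigma$ diverges. The zeros of the auxiliary polynomials are chosen level by level, and the divergence forces the process to stop.

\begin{lemm}
\label{stop}
Assume that $\Sigma=+\infty$. Take $M>0$ and $N \geq 1$ such that $w(N) \geq M$. There is a polynomial $P$, of the form given in proposition \ref{build}, such that $B_n = H_n$ for $n \leq N$ and
\[ v(P(b)) + w(n) \geq M-4 \quad \text{for all $n \in S$ with $n>N$ and all $b \in H_n$.} \]
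\end{lemm}

\begin{proof}
We define $\lambda_n$ by induction, and write $s_n = \sum_{k<n} \lambda_k$ and $\rho_n = s_n+M-w(n)$. Let $\lambda_n=1$ if $n \leq N$. For $n>N$, let $\lambda_n = \max(0,\rho_n)/n$ if $n \in S$, and $\lambda_n=0$ otherwise. Since $\rho_n \leq s_n \leq n-1$ for $n>N$, all the $\lambda_n$ are in $[0,1]$.

If $\rho_n>0$ for all $n>N$, then
\[ \frac{\rho_{n+1}}{E(n)} = \frac{\rho_n}{E(n-1)} - \frac{w(n+1)-w(n)}{E(n)} \]
for all $n>N$, which is impossible because $\Sigma=+\infty$. So $\rho_n \leq 0$ for some $n>N$. In that case $\lambda_n=0$ and $\rho_{n+1} \leq \rho_n$. The sequence $(\lambda_n)$ is therefore finitely supported, and proposition \ref{build} applies. For $n \in S$ with $n>N$, we have $n \lambda_n - s_n \geq M-w(n)$, which gives the required bound.
\end{proof}

\begin{theo}
\label{unique}
If $\Sigma=+\infty$, an $(S,w)$-series whose sum is locally analytic has only finitely many nonzero coefficients. In particular, no $(S,w)$-series is a null series.
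\end{theo}

\begin{proof}
Let $\phi = \sum z_\gamma \gamma^x$ be such a series. We can assume that $v(z_\gamma) \geq w(n(\gamma))$. By Amice's theorem \cite{A64}, the Mahler coefficients of the locally analytic function $\phi$ satisfy $v(c_i) \geq \mu i - C$ for some $\mu>0$ and some $C$. Hence $v(\langle \phi,f \rangle) \geq V(f,\mu)-C$ for every polynomial $f$. We show that $z_\gamma=0$ as soon as the level $m \geq 1$ of $\gamma$ satisfies $\mu_m < \mu$.

Let $a=\gamma-1$. Take $M>0$, choose $N \geq m$ with $w(N) \geq M$, and let $P$ be given by lemma \ref{stop}. The polynomial $G = P/(1-X/a)$ has the following properties.
\begin{enumerate}
\item It vanishes on $H_1 \cup \cdots \cup H_N$, except at $a$.
\item The number $v(G(a))$ is finite and does not depend on $M$, and $V(G,\mu) \geq V(G,\mu_m) \geq -m$. Indeed, the factors $1-X/b$ with $v(b)<\mu_m$ have valuation $0$ at every point of valuation $\geq \mu_m$.
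\item If $n \in S$, $n>N$ and $b \in H_n$, then $v(G(b))+w(n) \geq M-4$, because $v(1-b/a)<0$.
\end{enumerate}

Apply \eqref{pairing} to $f = G \cdot (X/a)^K$ with $K \geq 1$. The only term of level $\leq N$ is $z_\gamma G(a)$. Each of the other terms has valuation $\geq M-4-K$, and $V(f,\mu) \geq K(\mu-\mu_m)-m$. Therefore
\[ v(z_\gamma) + v(G(a)) \geq \min \big( M-4-K,\ K(\mu-\mu_m)-m-C \big). \]
Letting $M \to +\infty$ and then $K \to +\infty$, we find that $z_\gamma=0$.

The last assertion follows from the linear independence of characters.
\end{proof}

\subsection{Existence}
\label{existsub}

Assume now that $\Sigma<+\infty$. For $n \geq 1$, put
\[ R(n) = \sum_{k \geq n} \frac{w(k+1)-w(k)}{E(k)} \quad\text{and}\quad w^*(n) = w(n) + E(n-1) R(n), \]
and let $w^*(0)=w^*(1)$. Let $\delta_n = w^*(n+1)-w^*(n)$.

\begin{lemm}
\label{star}
For $n \geq 1$, we have $\delta_n = (E(n)-E(n-1)) R(n)$. Consequently:
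\begin{enumerate}
\item if $n \notin S$, then $\delta_n=0$;
\item if $n \in S$, then $w^*(n) - n \delta_n = w(n)$;
\item $0 \leq \delta_n \leq R(n)$, and $w^*$ is a modulus.
\end{enumerate}
\end{lemm}

\begin{proof}
The formula follows from $w(n+1)-w(n)+E(n)R(n+1) = E(n)R(n)$. The difference $E(n)-E(n-1)$ is $0$ if $n \notin S$, and is $E(n-1)/n \leq 1$ if $n \in S$. Finally, $w^* \geq w$ and $R(n) \to 0$.
\end{proof}

\begin{theo}
\label{exist}
Assume that $\Sigma<+\infty$ and let $\omega$ be a modulus. Every element of $C^\omega$ is the sum of an $(S,w)$-series if and only if $\omega \geq w^* - \bigO(1)$.
\end{theo}

\begin{proof}
Choose $n_0 \geq 1$ such that $\delta_n<1$ for $n \geq n_0$.

Suppose first that $\omega \geq w^*-\bigO(1)$. Apply proposition \ref{minimum} to the sequence $(\delta_n)$, with the terms of index $<n_0$ replaced by $0$. Its sum diverges because $w^*$ is unbounded. We have $s_n \leq w^*(n)$ for all $n$, and $s_n = w^*(n)-w^*(n_0)$ for $n \geq n_0$. The index $m$ given by the proposition is $\geq n_0$, and it is in $S$ by lemma \ref{star}. The same lemma gives $s_m - m\delta_m = w(m)-w^*(n_0)$. Hence, for every polynomial $f$ and every $n \geq 1$,
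\[ V(f,\mu_n) + w^*(n) \geq V_w(f) - w^*(n_0) - 1. \]
By proposition \ref{criterion}, every element of $C^\omega$ is the sum of an $(S,w)$-series.

For the converse, take $N \geq 1$ and let $w_N = \min(w,w(N))$. Define $R_N$, $w_N^*$ and $\delta_{N,n}$ from $w_N$ by the formulas above. The identities of lemma \ref{star} remain valid for them. Moreover $0 \leq \delta_{N,n} \leq \delta_n$, with $\delta_{N,n}=0$ for $n \geq N$, and $w_N^*(n)$ increases to $w^*(n)$ as $N \to +\infty$.

Let $P_N$ be the polynomial given by proposition \ref{build} for $\lambda_n=1$ if $n<n_0$ and $\lambda_n = \delta_{N,n}$ if $n \geq n_0$. In what follows, the terms $\bigO(1)$ depend neither on $n$ nor on $N$. For $n \geq n_0$ we have $s_n = w_N^*(n) + \bigO(1)$, so that
\[ V(P_N,\mu_n) = - w_N^*(n) + \bigO(1). \]
If in addition $n \in S$ and $a \in H_n$, then
\[ v(P_N(a)) \geq n\delta_{N,n} - w_N^*(n) - \bigO(1) \geq -w(n) - \bigO(1). \]
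As $P_N(0)=1$ and $P_N$ vanishes on $H_n$ for $n<n_0$, we get $V_w(P_N) \geq -\bigO(1)$.

If every element of $C^\omega$ is the sum of an $(S,w)$-series, proposition \ref{criterion} applied to $P_N$ now gives $\omega(n) \geq w_N^*(n) - \bigO(1)$ for $n \geq n_0$. It remains to let $N \to +\infty$.
\end{proof}

\begin{coro}
\label{null}
If $\Sigma<+\infty$, every locally analytic function is the sum of an $(S,w)$-series, and some $(S,w)$-series is a null series.
\end{coro}

\begin{proof}
A locally analytic function is Lipschitz, so it belongs to $C^{w^*}$. In particular, we can write $x = \sum z_\gamma \gamma^x$ with an $(S,w)$-series, and some $z_\gamma$ with $\gamma \neq 1$ is nonzero. Applying $\Delta^2$ gives the null series $\sum z_\gamma (\gamma-1)^2 \gamma^x$.
\end{proof}

\subsection{Consequences}
\label{conssub}

The first three theorems of the introduction now follow.

\begin{proof}[Proof of theorems A, B and C]
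Theorem C is the combination of theorem \ref{unique} and corollary \ref{null}.

Take $S=\NN$, so that $E(n)=n+1$. Exchanging two sums of nonnegative terms, we get
\[ \sum_{k \geq n} \frac{w(k)}{k(k+1)} = \frac{w(n)}{n} + \sum_{k \geq n} \frac{w(k+1)-w(k)}{k+1}. \]
Thus $\Sigma$ is finite if and only if $\sum w(n)/n^2$ is, and in that case $w^*(n) = n \sum_{k \geq n} w(k)/(k(k+1))$. If (1) of theorem A holds, corollary \ref{null} gives (2), (3) and (4). If it fails, theorem \ref{unique} rules out all three, since a finite Fourier series is locally constant.

Every $C^\omega$ contains the function $x \mapsto x$, so the convergence condition in theorem B is necessary. Once it holds, theorem B is theorem \ref{exist}.
\end{proof}

The threshold does not depend on the number of variables. Define the level of an element of $\Gamma^d$ to be the largest level of its components.

\begin{coro}
\label{several}
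For every $d \geq 1$, there is a null series of decay $w$ on $\Zp^d$ if and only if $\sum w(n)/n^2<+\infty$.
\end{coro}

\begin{proof}
A null series in one variable is also one in $d$ variables. Suppose that $\sum w(n)/n^2 = +\infty$, and let $\sum z_{\gamma,\gamma'} \gamma^x {\gamma'}^{x'}$ be a series of decay $w$ whose sum is $0$, where $x \in \Zp$ and $x' \in \Zp^{d-1}$. For each $x'$, it is a series of decay $w$ in $x$, so $\sum_{\gamma'} z_{\gamma,\gamma'} {\gamma'}^{x'} = 0$ for all $\gamma$ by theorem A. We conclude by induction on $d$.
\end{proof}

Let $L_w$ be the space of families $z$ such that $v(z_\gamma)-w(n(\gamma)) \to +\infty$. Since $w(n(\gamma \gamma')) \leq w(n(\gamma))+w(n(\gamma'))$, it is a Banach algebra under convolution.

\begin{coro}
\label{radical}
The Jacobson radical of $L_w$ is zero if and only if $\sum w(n)/n^2 = +\infty$.
\end{coro}

\begin{proof}
The group algebra $\Cp[\Gamma]$ is dense in $L_w$, and its image in any field containing $\Cp$ is $\Cp$. The maximal ideals of $L_w$, which are closed, are therefore the kernels of the maps $z \mapsto \sum z_\gamma \gamma^x$ with $x \in \Zp$. So the nonzero elements of the radical are the null series that belong to $L_w$. Apply theorem A to $w$ if $\sum w(n)/n^2$ diverges, and to $w(n)+\sqrt{n}$ if it converges.
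\end{proof}

\section{A Wiener criterion}
\label{wienersec}

This section proves theorem D, and then evaluates its condition (1) for several families of sets.

\subsection{Capacity}
\label{capsub}

Let $B \subset D$ be finite and nonempty, and let $I(B) = 1/\capa(B)$ be its minimal energy. Capacity increases with $B$. The next two lemmas adapt the classical arguments on equilibrium measures and Fekete points to the kernel $\kappa$.

\begin{lemm}
\label{equil}
If $b_1,\hdots,b_d \in D$ satisfy $\sum_j \kappa(a,b_j) \geq c$ for all $a \in B$, then $d \geq c \cdot \capa(B)$.
\end{lemm}

\begin{proof}
Let $m$ be a probability vector of minimal energy, and let $U(x) = \sum_{a \in B} m_a \kappa(x,a)$. Moving a small mass from one point of the support of $m$ to another cannot lower the energy. Hence $U$ is constant on the support, where it is equal to $I(B)$.

Given $x \in D$, let $a$ be a point of the support that is closest to $x$. For every $b$ in the support, we have $v(a-b) \geq v(x-b)$. Therefore $U(x) \leq U(a) = I(B)$. Averaging the hypothesis against $m$ gives $c \leq \sum_j U(b_j) \leq d \cdot I(B)$.
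\end{proof}

\begin{lemm}
\label{fekete}
There is a monic polynomial $P$ of degree $\leq 2\capa(B)+1$, with all its roots in $B$, such that $v(P(a)) \geq 1$ for all $a \in B$.
\end{lemm}

\begin{proof}
Let $d = \lceil 2 \capa(B) \rceil$, and choose $(b_1,\hdots,b_d) \in B^d$ so as to minimize $\sum_{i \neq j} \kappa(b_i,b_j)$. Let $P = \prod_j (X-b_j)$. If $a \in B$, then for every $i$,
\[ v(P(a)) \geq \sum_{j \neq i} \kappa(a,b_j) \geq \sum_{j \neq i} \kappa(b_i,b_j). \]
Averaging over $i$, we get $v(P(a)) \geq d^{-1} \sum_{i,j} \kappa(b_i,b_j) - 1 \geq d \cdot I(B)-1 \geq 1$.
\end{proof}

\subsection{Analytic boundaries}
\label{proofsub}

We identify the dual of $c^0(\NN)$ with the space of power series $f$ with bounded coefficients, whose norm is $\|f\| = \sup_D |f|$. Under this identification, $\langle Tz,f \rangle = \sum_{a \in A} z_a f(a)$. Let $W = \sum_{n \geq 1} p^{-n} \capa(A_n)$.

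\begin{proof}[Proof of theorem D]
$(1) \Rightarrow (2)$. Suppose that (2) fails. There are a bounded $f \neq 0$ and $0<c \leq 1$ such that $v(f(a)) \geq V(f,0)+c$ for all $a \in A$. Letting $\mu \to 0$ in \eqref{jensen}, we get
\[ v(f(x)) - V(f,0) = \sum_b v(x-b), \]
where $b$ runs through the zeros of $f$ in $D$. Taking for $x$ a point where $f$ does not vanish shows that $\sum_b \min(v(b),1) < +\infty$. Taking $x = a \in A$ shows that $\sum_b \kappa(a,b) \geq c$.

Let $Z_n$ be the family of zeros $b$ such that $p^{-n} < v(b) \leq p^{1-n}$. If $a \in A_n$ and $b \notin Z_n$, then $\kappa(a,b) \leq \min(v(b),p^{1-n})$. The sum of these bounds over all $b$ tends to $0$ as $n \to +\infty$, by dominated convergence. For large $n$, we therefore have $\sum_{b \in Z_n} \kappa(a,b) \geq c/2$ for all $a \in A_n$. Lemma \ref{equil} gives $\capa(A_n) \leq (2/c) \card Z_n$. Since $\sum_n p^{-n} \card Z_n \leq \sum_b \min(v(b),1)$, the series $W$ converges.

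$(2) \Rightarrow (3)$. For $y \in c^0(\NN)$, let
\[ \rho(y) = \inf_{z \in c^0(A)} \max(\|z\|,\ p^2 \|y-Tz\|). \]
This is a norm on $c^0(\NN)$, and $\|y\| \leq \rho(y) \leq p^2 \|y\|$. Take $y \neq 0$ and $\eps>0$. The Hahn--Banach theorem recalled in \S\ref{dualsub} provides a form $f$ such that $|\langle \cdot,f \rangle| \leq p^\eps \rho$ and $|\langle y,f \rangle| \geq p^{-\eps} \rho(y)$.

If $e_a \in c^0(A)$ is the indicator of $a$, then $\rho(Te_a) \leq 1$, so $|f(a)| \leq p^\eps$. By (2), we have $\|f\| \leq p^\eps$, and hence $\rho(y) \leq p^{2\eps} \|y\|$. Thus $\rho(y) = \|y\|$. It follows that there is a $z$ with $\|z\| \leq p\|y\|$ and $\|y-Tz\| \leq \|y\|/p$. By iterating this, we find a preimage of $y$.

$(3) \Rightarrow (4)$. If $T$ is bijective, it has a continuous inverse. Fix $a_0 \in A$. The form $Tz \mapsto z_{a_0}$ is given by a bounded $f$ that is equal to $1$ at $a_0$ and to $0$ on the rest of $A$. Then $(X-a_0)f$ is a nonzero form that vanishes on the image of $T$, which is absurd.

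$(4) \Rightarrow (1)$. Assume that $W<+\infty$ and take $z \in \ker T$ with $\|z\| \leq 1$. Fix $a_0 \in A$. We show that $z_{a_0}=0$.

Let $P_n$ be the polynomial given by lemma \ref{fekete} for $A_n$, with $P_n=1$ if $A_n$ is empty. We have $\sum p^{1-n} \deg P_n < +\infty$. Choose $N$ such that $v(a_0)>p^{-N}$ and $\sum_{n>N} p^{1-n} \deg P_n \leq 1/2$. Let $Q$ be a polynomial that is equal to $1$ at $a_0$ and vanishes at the other points of $A$ of valuation $>p^{-N}$. Let $C$ be such that $v(Q) \geq -C$ on $D$.

For $N'>N$, let $G = \prod_{N<n \leq N'} P_n/P_n(a_0)$. Since $v(P_n(a_0)) \leq p^{1-n} \deg P_n$ for $n>N$, we have $v(G) \geq -1/2$ on $D$, and $v(G) \geq 1/2$ on $A_n$ for $N<n \leq N'$. For every $K \geq 1$, the relation $\sum_a z_a Q(a) G(a)^K = 0$ now gives
\[ v(z_{a_0}) \geq \min \Big( K/2 - C,\ \inf_{v(a) \leq p^{-N'}} v(z_a) - K/2 - C \Big). \]
Letting $N' \to +\infty$ and then $K \to +\infty$, we get $z_{a_0}=0$.
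\end{proof}

\subsection{Examples}
\label{examples}

Let $\Lambda$ be a subset of $\Gamma$ and let $A = \{ \gamma-1,\ \gamma \in \Lambda \}$, so that $A_n = A \cap H_n$. By Mahler's theorem, condition (3) of theorem D says that every continuous function can be expanded in the characters of $\Lambda$. Condition (4) says that $\Lambda$ carries a null series. We call $\Lambda$ \emph{representing} if these equivalent properties hold.

\begin{coro}
\label{muntz}
If $\Lambda$ is representing, then
\[ \sum_{n \geq 1} \min( p^{-n} \card A_n,\ 1/n) = +\infty. \]
The converse holds if every $A_n$ is evenly spread. In particular, $\Gamma_S$ is representing if and only if $\sum_{n \in S \setminus \{0\}} 1/n = +\infty$.
\end{coro}

\begin{proof}
Let $B \subset H_n$ have $\nu \geq 1$ elements, and let $m$ be a probability vector on $B$. The diagonal terms show that its energy is at least $1/\nu$. By the Cauchy--Schwarz inequality, $\sum_{a \sim_k b} m_a m_b \geq p^k/q_n$, so by \eqref{dist} its energy is also at least $n/q_n$.

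If $B$ is evenly spread and $a \in B$, at most $\nu p^k/q_n$ other points of $B$ are in the $k$-class of $a$. Hence $\sum_{b \neq a} v(a-b) \leq n\nu/q_n$, and the uniform vector has energy at most $1/\nu + n/q_n$.

Thus $\capa(B) \leq \min(\nu,q_n/n)$ in all cases, and $\capa(B) \geq \min(\nu,q_n/n)/2$ if $B$ is evenly spread. The corollary follows from theorem D.
\end{proof}

\begin{coro}
\label{different}
Let $B_1,B_2,\hdots$ be finite subsets of $D \setminus \{0\}$. Assume that the points of $B_n$ have a common valuation $r_n$, that $r_{n+1} \leq r_n/p$, and that $\inf_n r_n \card B_n > 0$. Let
\[ d_n = \max_{a \in B_n} \sum_{b \in B_n \setminus \{a\}} v(a-b). \]
If $\sum_n 1/(1+d_n) = +\infty$, then $A = \bigcup_n B_n$ is an analytic boundary.
\end{coro}

\begin{proof}
The uniform vector shows that $\capa(B_n) \geq \card B_n/(1+d_n)$. For large $n$, the set $B_n$ is one of the $A_j$, and then $p^{-j} \geq r_n/p$. Different $n$ give different $j$. Hence $W=+\infty$.
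\end{proof}

\begin{rema}
\label{special}
Here are three special cases.
\begin{enumerate}
\item Let $K$ be a finite extension of $\mathbf{Q}_p$, and let $K_n/K$ be totally ramified extensions with $[K_{n+1}:K] \geq p[K_n:K]$. Corollary \ref{different} applies to the set $B_n$ of conjugates of a uniformizer of $K_n$, and $d_n$ is then the valuation of the different of $K_n/K$.

\item Let $P = p_1 X + \cdots$ be a Lubin--Tate-like series in the sense of \cite{B25}: it has integral coefficients, $0<v(p_1) \leq 1$, and $P \equiv uX^q \bmod{p_1}$ with $u$ a unit and $q>1$ a power of $p$. Let $B_n$ be the set of roots of the $n$-th iterate $P^{\circ n}$ that are not roots of $P^{\circ(n-1)}$. By \S 1.2 of \cite{B25}, the points of $B_n$ have valuation $v(p_1)/\card B_n$, with $\card B_n = q^{n-1}(q-1)$, and $v(P') = v(p_1)$ on $D$. Hence $d_n \leq \max_{a \in B_n} v((P^{\circ n})'(a)) = n \cdot v(p_1)$, and we recover theorem A of \cite{B25}.

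\item If $v(a-b) = \min(v(a),v(b))$ for all $a \neq b$ in $A$, then $I(A_n) \leq 1/\card A_n + p^{1-n}$ whenever $A_n$ is nonempty. So $W$ diverges as soon as $\sum_{a \neq 0} v(a)$ does, which is theorem 8 of \cite{B10}.
\end{enumerate}
\end{rema}

\begin{thebibliography}{FdM78}

\bibitem[Ami64]{A64}
{\scshape Y.~Amice} -- ``Interpolation $p$-adique'', \emph{Bull. Soc. Math. France} \textbf{92} (1964), p.~117--180.

\bibitem[AE74]{AE74}
{\scshape Y.~Amice \& A.~Escassut} -- ``Sur la non-injectivit\'e de la transformation de Fourier $p$-adique relative \`a $\Zp$'', \emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{278} (1974), p.~583--585.

\bibitem[Bar73]{Ba73}
{\scshape D.~Barsky} -- ``Fonctions $k$-lipschitziennes sur un anneau local et polyn\^omes \`a valeurs enti\`eres'', \emph{Bull. Soc. Math. France} \textbf{101} (1973), p.~397--411.

\bibitem[Ber25]{B25}
{\scshape L.~Berger} -- ``Lubin-Tate generalizations of the $p$-adic Fourier transform'', \emph{Bull. Soc. Math. France} \textbf{153} (2025), no.~2, p.~559--573.

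\bibitem[Bou10]{B10}
{\scshape K.~Boussaf} -- ``Identity theorem for bounded $p$-adic meromorphic functions'', \emph{Bull. Sci. Math.} \textbf{134} (2010), no.~1, p.~44--53.

\bibitem[BSZ60]{BSZ60}
{\scshape L.~Brown, A.~Shields \& K.~Zeller} -- ``On absolutely convergent exponential sums'', \emph{Trans. Amer. Math. Soc.} \textbf{96} (1960), p.~162--183.

\bibitem[Esc75]{E75}
{\scshape A.~Escassut} -- ``T-filtres, ensembles analytiques et transformation de Fourier $p$-adique'', \emph{Ann. Inst. Fourier} \textbf{25} (1975), no.~2, p.~45--80.

\bibitem[Esc95]{E95}
{\scshape A.~Escassut} -- \emph{Analytic elements in $p$-adic analysis}, World Scientific, River Edge, NJ, 1995.

\bibitem[FdM73]{FdM73}
{\scshape J.~Fresnel \& B.~de~Mathan} -- ``Sur la transformation de Fourier $p$-adique'', \emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{277} (1973), p.~711--714.

\bibitem[FdM74]{FdM74}
{\scshape J.~Fresnel \& B.~de~Mathan} -- ``L'image de la transformation de Fourier $p$-adique'', \emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{278} (1974), p.~653--656.

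\bibitem[FdM75]{FdM75}
{\scshape J.~Fresnel \& B.~de~Mathan} -- ``Transformation de Fourier $p$-adique'', \emph{Ast\'erisque} \textbf{24--25} (1975), p.~139--155.

\bibitem[FdM78]{FdM78}
{\scshape J.~Fresnel \& B.~de~Mathan} -- ``Alg\`ebres $L^1$ $p$-adiques'', \emph{Bull. Soc. Math. France} \textbf{106} (1978), no.~3, p.~225--260.

\bibitem[Fuc46]{F46}
{\scshape W.~H.~J. Fuchs} -- ``On the closure of $\{e^{-t}t^{a_\nu}\}$'', \emph{Proc. Cambridge Philos. Soc.} \textbf{42} (1946), p.~91--105.

\bibitem[Laz62]{L62}
{\scshape M.~Lazard} -- ``Les z\'eros des fonctions analytiques d'une variable sur un corps valu\'e complet'', \emph{Inst. Hautes \'Etudes Sci. Publ. Math.} (1962), no.~14, p.~47--75.

\bibitem[Rob00]{R00}
{\scshape A.~M. Robert} -- \emph{A course in $p$-adic analysis}, Graduate Texts in Mathematics, vol. 198, Springer-Verlag, New York, 2000.

\bibitem[vR78]{vR78}
{\scshape A.~C.~M. van Rooij} -- \emph{Non-Archimedean functional analysis}, Marcel Dekker, New York, 1978.

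\bibitem[Sib96]{S96}
{\scshape R.~V. Sibilev} -- ``A uniqueness theorem for Wolff--Denjoy series'', \emph{St. Petersburg Math. J.} \textbf{7} (1996), no.~1, p.~145--168.

\bibitem[Woo74]{W74}
{\scshape C.~F. Woodcock} -- ``Fourier analysis for $p$-adic Lipschitz functions'', \emph{J. London Math. Soc. (2)} \textbf{7} (1974), p.~681--693.

\end{thebibliography}
\end{document}
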